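# Higher-rank graph wavelets are the Littlewood–Paley decomposition of the Laplacian: a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farsi, Gillaspy, Julien, Kang and Packer showed, under two hypotheses on a strongly connected $k$-graph, that each of its wavelet spaces is spanned by eigenfunctions of the Pearson–Bellissard Laplacians. We remove both hypotheses and strengthen the conclusion. When the spectral dimension is less than one, and outside a closed null set of parameters, all wavelet projections are dilates of a single smooth function of the Laplacian. Along natural parameter lines, the exceptional set has Hausdorff dimension at most the spectral dimension. In every rank, the threshold one is sharp, and so is the dimension bound for the Laplace–Beltrami operator.

## 1. Introduction

### 1.1 Setting

Let $\Lambda$ be a finite, strongly connected $k$-graph without sources. Let $A_1,\dots,A_k$ be its adjacency matrices and $\rho_i$ their spectral radii. We assume $\rho:=\rho_1\cdots\rho_k>1$, since otherwise the infinite path space is finite. By [3, Proposition 3.1], applied to the $A_i$ and to their transposes, there are strictly positive vectors $x,x^*$ with
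$$A_ix=\rho_ix,\qquad A_i^Tx^*=\rho_ix^*,\qquad \textstyle\sum_vx_v=1 .$$

Extend $A_n$ and $\rho_n$ $k$-periodically to $n\in\mathbb Z$. Define $R_n$ by $R_0=1$ and $R_n=\rho_nR_{n-1}$. Form the Bratteli diagram with a copy of $\Lambda^0$ at each level $n\in\mathbb Z$, and with $A_{n+1}(v,v')$ edges from $v$ at level $n$ to $v'$ at level $n+1$. Paths start at level $0$ unless stated otherwise. The space $X$ of infinite paths is $\Lambda^\infty$ [1, §2].

Fix $\delta\in(0,1)$. For a path $\gamma$ of length $n$ ending at $v$, with cylinder $[\gamma]$, put
$$M[\gamma]=R_n^{-1}x_v,\qquad w(\gamma)=R_n^{-1/\delta}x_v .$$
The distance between distinct $y,y'\in X$ is $w(y\wedge y')$, where $y\wedge y'$ is their longest common prefix. It is $1$ if their initial vertices differ. Call $\gamma$ *branching* if it has at least two one-edge extensions $\gamma e$.

**Wavelets.** Let $V_n=\operatorname{span}\{\chi_{[\gamma]}:|\gamma|=nk\}$, and let $W_n=V_{n+1}\ominus V_n$ in $L^2(X,M)$. These are the wavelet spaces of [4], by [1, Proposition 4.1]. Let $P_n$ be the orthogonal projection onto $W_n$. Let $E_\gamma$ be the space of linear combinations of the $\chi_{[\gamma e]}$ with $M$-integral zero.

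**Laplacians.** The Pearson–Bellissard spectral triple [5] has one summand $\mathbb C^2$ for each branching path $\gamma$. As in [1], there is no summand for the empty path. On the summand of $\gamma$ we have $|D|=w(\gamma)^{-1}$, and a function acts through its values at two points lying in different cylinders $[\gamma e]$. The Dixmier measure is
$$\mu(f)=\lim_{t\downarrow\delta}\operatorname{Tr}(|D|^{-t}f)/\operatorname{Tr}(|D|^{-t}).$$
For $z=(\delta,s)$ with $s\in\mathbb R$, the operator $L=L_z=-\Delta_s$ of [1, §4] acts on locally constant functions by
$$Lf(y)=\int J(y\wedge y')\,(f(y)-f(y'))\,d\mu(y'),\qquad J(\gamma)=\frac{2w(\gamma)^{s-2}}{\sum_{e\ne e'}\mu[\gamma e]\mu[\gamma e']}.$$
The integral is over those $y'$ with the same initial vertex as $y$. The Laplace–Beltrami operator proper is the case $s=\delta$ [5, 6].

### 1.2 Previous results

The main theorem of [1], Theorem 4.2, assumes:

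* **(H1)** $A_1\cdots A_k$ is irreducible.
* **(H2)** Every vertex receives at least two edges of each colour.

Under these hypotheses $\mu=M$, and the theorem states that
$$W_n=\bigoplus_{nk\le|\gamma|<(n+1)k}E_\gamma ,\tag{1}$$
where $L$ is scalar on each $E_\gamma$ by Julien and Savinien [6]. The journal version [2] proves the same identity, again under additional hypotheses.

Identity (1) is described there by saying that the eigenspaces refine the wavelet decomposition. However, the $E_\gamma$ are only subspaces of eigenspaces. So (1) shows that $P_n$ commutes with $L$, but not that $P_n$ is a function of $L$. A full eigenspace can meet two wavelet spaces, even under (H1) and (H2) with $s=\delta$ (Example 4).

On homogeneous ultrametric spaces, eigenvalues depend only on the level; see the survey [7]. For stationary diagrams, [6] gives eigenvalue recursions and Weyl bounds. Later work treats heat kernels for $k$-graphs [8], Gibbs measures [9], and eigenvalue statistics of logarithmic Laplacians [10]. To my knowledge, none of these works determines when the wavelet spaces of an inhomogeneous graph can be recovered from the Laplacian.

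### 1.3 New results

**Theorem A.** Without (H1) or (H2), the measure $\mu$ exists and equals $hM$, where $h>0$ is explicit and constant on each vertex cylinder. For every $s$, identity (1) holds, $L$ is scalar on each $E_\gamma$, and $\ker L=V_0$. In general $\mu\ne M$.

The main results are Theorems B and C. On $\Omega=\{(\delta,s):0<\delta<1,\ s<2+\delta\}$ put
$$\kappa=\frac{2+\delta-s}{\delta},\qquad \theta=\rho^\kappa,\qquad d=\frac2\kappa=\frac{2\delta}{2+\delta-s}.$$
The eigenvalues on $W_n$ are comparable to $\theta^n$ (Lemma 5), and $\dim V_n\asymp\rho^n$. So the number of eigenvalues below $\lambda$ is comparable to $\lambda^{d/2}$, and $d$ is the spectral dimension. On the diagonal $s=\delta$ we have $d=\delta<1$.

Call $z$ **resonant** if $L_z$ has a common eigenvalue on two different spaces $W_n$. Thus $z$ is non-resonant exactly when the full eigenspaces refine the wavelet decomposition.

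Call $z\in\Omega$ **Littlewood–Paley (LP)** if there is a single $\varphi\in C_c^\infty(0,\infty)$ such that
$$P_n=\varphi(\theta^{-n}L_z)\qquad\text{for all }n\ge0 .$$
An LP parameter is non-resonant. In fact, the eigenvalues on $W_n$ are then at distance at least $\theta^n/\|\varphi'\|_\infty$ from those on $W_n^\perp$.

**Theorem B.** For every $\Lambda$ as in §1.1, there are a relatively closed set $Z\subset\Omega$ and a finite set $\mathcal D\subset(0,1)$ with the following properties.

1. Every $z\in\Omega\setminus Z$ is LP.
2. Let $I\subset\Omega$ be a segment of the line $s=\delta$, of a line $s=\text{const}<2$, or of a line $\delta=\text{const}\notin\mathcal D$. Then
$$\dim_H(Z\cap I)\le\sup_I d,$$
and $I$ contains at most countably many resonant parameters.
3. The set $Z\cap\{d\le1\}$ has zero area and is nowhere dense.
4. The set $\{\delta:(\delta,\delta)\in Z\}$ is closed in $(0,1)$, has measure zero, and avoids a neighbourhood of $0$. Its part in $(0,\delta_0]$ has dimension at most $\delta_0$.
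5. If $\delta\notin\mathcal D$, or if (H2) holds, then $(\delta,s)$ is resonant for at most countably many $s\in\mathbb R$.

**Theorem C (sharpness).** Fix $k\ge1$. The following examples exist among $k$-graphs satisfying (H1) and (H2).

1. For each $z_0\in\Omega$ with $d(z_0)>1$, there are a $k$-graph and an open neighbourhood $U$ of $z_0$ such that no point of $U$ is LP, and resonant parameters are dense in $U$.
2. For each $\delta_0\in(0,1)$ and $\varepsilon>0$, there are a $k$-graph and a set $S\subset(\delta_0-\varepsilon,\delta_0+\varepsilon)$ with $\dim_HS\ge\delta_0-\varepsilon$ such that, for every $\delta\in S$, the point $(\delta,\delta)$ is not LP and lies in the closure of the resonant points of the diagonal.

**Method.** The rescaled eigenvalues lie in a compact set of dimension at most $d/2$, and the issue is whether this set meets its own dilates. The upper bound adapts the transversality method of Pollicott and Simon [11], using higher derivatives of analytic families in the spirit of Hochman [12]. The proof of Theorem C(1) is an explicit version of the recurrent-set argument of Moreira and Yoccoz [13] for stable intersections of Cantor sets. No results from these three papers are used.

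## 2. Proof of Theorem A

We have $\langle x^*,A_i\mathbf 1\rangle=\rho_i\langle x^*,\mathbf 1\rangle$. So $\rho_i$ is an average, with positive weights, of the row sums of $A_i$. Hence $\rho_i\ge1$. Moreover, with $\rho_*=\min\{\rho_i:\rho_i>1\}$,
$$R_{n+1}\ge\rho_*R_n\quad\text{if some vertex at level $n$ branches.}\tag{2}$$

For an edge $e$ from $v$ at level $n$ to $v'$, put $p(e)=x_{v'}/(\rho_{n+1}x_v)$. These numbers sum to $1$ over the edges leaving $v$, and
$$M[\gamma e]=p(e)M[\gamma],\qquad w(\gamma e)\le p(e)w(\gamma).\tag{3}$$
They define a Markov chain, with transition matrix $\Pi$, on the *states* $\sigma=(v,n\bmod k)$. Write $x_\sigma=x_v$.

The measure $\pi(\sigma)=x_vx_v^*$ is stationary and strictly positive. So the states split into closed irreducible classes $C$. Under (H1) there is only one class.

Along a cycle of length $jk$, the product of the $p(e)$ is $\rho^{-j}<1$. Hence every class contains a branching state, and $X$ is a Cantor set. Define
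$$X_C=\bigcup_{(v,0)\in C}[v],\qquad a_C=\frac1{\pi(C)}\sum_{\sigma\in C\text{ branching}}\pi(\sigma)x_\sigma^{\delta-1},\qquad h_C=\frac{a_C}{\sum_{C'}a_{C'}M(X_{C'})}.$$
Each $h_C$ is a positive real-analytic function of $\delta\in\mathbb R$.

**Lemma 1.** The zeta function $\operatorname{Tr}|D|^{-t}$ has abscissa of convergence $\delta$, and $\mu=h_CM$ on $X_C$.

*Proof.* Let $g_t(\sigma)=x_\sigma^{t-1}$ for branching $\sigma$, and $g_t(\sigma)=0$ otherwise. Let $\gamma$ end in the state $\sigma\in C$. Summing over the branching paths $\eta$ with prefix $\gamma$ gives
$$\zeta_\gamma(t):=\sum_\eta w(\eta)^t=M[\gamma]\sum_{n\ge|\gamma|}R_n^{1-t/\delta}\,(\Pi^{n-|\gamma|}g_t)(\sigma).$$
This converges for $t>\delta$.

Put $\beta=\rho^{(1-t/\delta)/k}$. Since $R_n\rho^{-n/k}$ is periodic, $R_n^{1-t/\delta}=\beta^n(1+o(1))$ as $t\downarrow\delta$, uniformly in $n$. By the ergodic theorem for finite irreducible chains, $(\Pi^ng_\delta)(\sigma)$ has Cesàro limit $a_C$, and hence Abel limit $a_C$. Therefore
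$$(1-\beta)\zeta_\gamma(t)\to a_CM[\gamma]>0 .$$
Also $\operatorname{Tr}(|D|^{-t}\chi_{[\gamma]})=2\zeta_\gamma(t)+O(1)$, where the error comes from the prefixes of $\gamma$. This proves the claim on cylinders. Uniform approximation extends it to continuous functions. ∎

**Example 2.** Let $\Lambda^0=\mathbb Z/3$ and $(x_0,x_1,x_2)=(1,1,2)/4$. Set $A_1(v,v+1)=4x_v/x_{v+1}$ and $A_2(v,v-1)=4x_v/x_{v-1}$, with all other entries zero. Then $A_1A_2=A_2A_1=16I$. Any two commuting non-negative integer matrices come from a 2-graph [14, §6]. This one is strongly connected and satisfies (H2).

The classes are $\{(v,0),(v+1,1)\}$, and $\pi$ is uniform. The value of $h$ on $[1]$ is $(1+2^{\delta-1})/2$ times its value on $[0]$. So $\mu\ne M$ for every $\delta\in(0,1)$.

For a branching state $\sigma\in C$ put
$$q_\sigma=1-\sum_{e\text{ leaving }\sigma}p(e)^2>0,\qquad c(\sigma)=\frac{2x_\sigma^{s-3}}{h_Cq_\sigma}.$$
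Put $c(\sigma)=0$ for all other states. The next lemma is the known eigenvalue formula [6, Theorem 4.3] in our notation.

**Lemma 3.** Let $\gamma=e_1\cdots e_n$ be branching, with successive states $\sigma_0,\dots,\sigma_n$. Then $L$ acts on $E_\gamma$ as the scalar
$$\lambda_\gamma=R_n^\kappa c(\sigma_n)+\sum_{i<n}R_i^\kappa c(\sigma_i)\bigl(1-p(e_{i+1})\bigr)>0.\tag{4}$$

*Proof.* Let $f\in E_\gamma$. By Lemma 1, $\int f\,d\mu=0$. If $y\notin[\gamma]$, the kernel is constant in $y'\in[\gamma]$, so $Lf(y)=0$.

Let $y\in[\gamma e]$. The integrand vanishes on $[\gamma e]$, so the integral over $[\gamma]$ is $J(\gamma)\mu[\gamma]f(y)$. Each shorter branching prefix $\gamma_i$ contributes $J(\gamma_i)\mu[\gamma_i](1-p(e_{i+1}))f(y)$. Finally, for every branching prefix, including $\gamma$ itself,
$$J(\gamma_i)\mu[\gamma_i]=\frac{2w(\gamma_i)^{s-2}}{\mu[\gamma_i]\,q_{\sigma_i}}=R_i^\kappa c(\sigma_i).\qquad∎$$

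The span of the cylinder functions of length $j+1$ is the orthogonal sum of the span of those of length $j$ and the spaces $E_\gamma$ with $|\gamma|=j$. This gives (1).

Since $h$ is constant on vertex cylinders, the decomposition $V_0\oplus\bigoplus_\gamma E_\gamma$ is orthogonal for both $M$ and $\mu$. So $L$ is essentially self-adjoint for either measure, and its closure, again written $L$, has kernel $V_0$. This proves Theorem A. ∎

**Example 4.** Take $k=1$ and $A_1=\begin{pmatrix}1&1\\3&3\end{pmatrix}$, so (H1) and (H2) hold. Here $\rho=4$, $x=(1,3)/4$, $q_1=3/8$ and $q_2=19/24$. Let $s=\delta$. By (4), the vertex $1$ and a loop at vertex $2$ have the same eigenvalue exactly when
$$3^{\delta-1}\bigl(16^{1/\delta}+\tfrac34\bigr)=19 .$$
The left side tends to $\infty$ as $\delta\to0$, and to $16.75$ as $\delta\to1$. So for some $\delta$, one eigenspace meets both $W_0$ and $W_1$.

## 3. Proof of Theorem B

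### 3.1 Compactifying the rescaled spectrum

A *history of level $\ell\in\mathbb Z$* is a path in the two-sided diagram that ends at a branching vertex of level $\ell$. It may start at any level $\le\ell$, or be infinite to the left. Let $H_\ell$ be the set of such histories. It is the inverse limit of its finite sets of truncations, and so it is compact.

For $\xi\in H_\ell$ define $\lambda_\xi(z)$ by (4), with $n=\ell$ and the sum taken over the levels $i<\ell$ that $\xi$ visits. Let $c_-(z)$ and $c_+(z)$ be the least and greatest values of $c$ on branching states.

**Lemma 5.** Let $z\in\Omega$ and $\xi\in H_\ell$.

(a) Translating $\xi$ by $k$ levels multiplies $\lambda_\xi$ by $\theta$.

(b) $c_-R_\ell^\kappa\le\lambda_\xi\le c_+R_\ell^\kappa/(1-\rho_*^{-\kappa})$.

(c) Fix $\ell\ge0$, a compact set $K\subset\Omega$, and $0<\kappa_1<\min_K\kappa$. On some complex neighbourhood of $K$, the functions $\lambda_\xi$ with $\xi\in H_\ell$ are holomorphic and uniformly bounded. On that neighbourhood, $|\lambda_\xi-\lambda_{\xi'}|=O(\rho^{-n\kappa_1})$ uniformly whenever $\xi$ and $\xi'$ have the same truncation to levels $\ge-nk$.

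(d) For fixed $\ell$, there are $O(\rho^n)$ such truncations.

*Proof.* Part (a) follows from $R_{i+k}=\rho R_i$.

By (2), the $j$-th branching level $i$ of $\xi$, counted backwards from $\ell$, satisfies $R_i\le\rho_*^{-j}R_\ell$. This gives (b).

For (c), choose a neighbourhood on which $\kappa$ and the $c(\sigma)$ are holomorphic and bounded, and $\operatorname{Re}\kappa\ge\kappa_1$. The terms with $i<-nk$ then contribute $O(\sum_{i<-nk}R_i^{\kappa_1})=O(\rho^{-n\kappa_1})$.

For (d), the product of the $p(e)$ along a path from level $i$ to level $\ell$ is at least $(\min_v x_v)R_i/R_\ell$. These products sum to $1$ over the paths from a given vertex. So there are $O(R_\ell/R_i)$ such paths. Now sum over $-nk\le i\le\ell$. ∎

Define
$$Z=\{z\in\Omega:\ \lambda_\xi(z)=\lambda_\eta(z)\text{ for some histories $\xi,\eta$ of different levels}\}.$$
By (a), we may take $\xi\in H_\ell$ and $\eta\in H_{\ell'}$ with $0\le\ell'<k$ and $\ell>\ell'$. By (b), only finitely many such pairs $(\ell,\ell')$ can occur for $z$ in a given compact set. By (c), $\lambda_\xi(z)$ is jointly continuous in $(\xi,z)$. Since each $H_\ell$ is compact, $Z$ is closed in $\Omega$.

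**Proof of B(1).** Let $z\notin Z$ and put
$$\Sigma=\{\lambda_\xi(z):\xi\in H_0\cup\dots\cup H_{k-1}\}.$$
This is a compact subset of $(0,\infty)$. By (a) and the definition of $Z$, it is disjoint from $\Sigma'=\bigcup_{j\ne0}\theta^j\Sigma$. The set $\Sigma'$ is closed in $(0,\infty)$, because $\theta>1$ makes the union locally finite.

Choose $\varphi\in C_c^\infty(0,\infty)$ equal to $1$ on $\Sigma$ and to $0$ on $\Sigma'$. The spectrum of $L$ on $W_m$ lies in $\theta^m\Sigma$, and $L=0$ on $V_0$. Hence $\varphi(\theta^{-n}L)=P_n$ for all $n\ge0$. ∎

### 3.2 No difference vanishes identically

**Lemma 6.** Let $\xi\in H_\ell$ and $\eta\in H_{\ell'}$ with $\ell>\ell'$.

(a) If $\rho_*^\kappa>1+c_+/c_-$ at $z$, then $\lambda_\xi(z)>\lambda_\eta(z)$. In particular, such a $z$ is not in $Z$.

(b) There is a finite set $\mathcal D$, depending only on $\Lambda$, such that $\lambda_\xi-\lambda_\eta$ does not vanish identically on any segment as in B(2).

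*Proof.* (a) By (2), $R_\ell\ge\rho_*R_{\ell'}$. So Lemma 5(b) gives
$$\lambda_\eta\le \frac{c_+R_\ell^\kappa}{\rho_*^\kappa-1}<c_-R_\ell^\kappa\le\lambda_\xi .$$

(b) The set $\Omega$ is convex and the difference is analytic. So it suffices to find one point of $\Omega$ on the line where the difference is non-zero.

On the line $s=\delta$, or a line $s=\text{const}<2$, let $\delta\to0$. Then $\kappa\to\infty$ while $c_+/c_-$ stays bounded, so (a) applies.

Now fix $\delta$. Then
$$\lambda_\xi=\sum_i b_iw_i^{s-2},\qquad w_i=R_i^{-1/\delta}x_{\sigma_i},\tag{5}$$
where $i$ runs over the branching levels of $\xi$ and the $b_i>0$ do not depend on $s$. As in (3), these $w_i$ are strictly decreasing in $i$. By dominated convergence, $w_\ell^{2-s}\lambda_\xi\to b_\ell$ as $s\to-\infty$.

So $\lambda_\xi\equiv\lambda_\eta$ forces the terminal weights of $\xi$ and $\eta$ to agree. That is,
$$(R_\ell/R_{\ell'})^{1/\delta}=x_v/x_{v'}$$
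for their terminal vertices $v,v'$. In that case $1<R_\ell/R_{\ell'}\le\max x/\min x$, and only finitely many ratios $R_\ell/R_{\ell'}$ lie in this range. Each such ratio, together with a pair $(v,v')$, determines at most one $\delta$. Let $\mathcal D$ be the set of these values. ∎

### 3.3 Zeros of analytic families

The next lemma needs no transversality assumption. Treating each order of vanishing separately avoids any loss in the exponent.

**Lemma 7.** Let $\mathcal F$ be a uniformly bounded family of holomorphic functions on a complex neighbourhood of a compact interval $I$, none identically zero on $I$. Let $a,b>1$. Suppose that for each $n$, the family splits into $O(a^n)$ classes of diameter $O(b^{-n})$ in the supremum norm. Then
$$\dim_H\{t\in I:f(t)=0\text{ for some }f\in\mathcal F\}\le\frac{\log a}{\log b}.$$

*Proof.* Every zero has finite order. So the set is covered by the countably many sets
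$$Y_{j,m}=\{t\in I:\ f^{(j)}(t)=0\text{ and }|f^{(j+1)}(t)|\ge1/m\text{ for some }f\in\mathcal F\},\qquad j\ge0,\ m\ge1.$$
Fix $j$ and $m$. By Cauchy's estimates there is $G>0$ with $|f^{(j+2)}|\le G$ on $I$ for all $f\in\mathcal F$. They also give $|f^{(j)}-g^{(j)}|=O(b^{-n})$ on $I$ when $f$ and $g$ lie in the same class.

Cut $I$ into finitely many pieces of length at most $1/(mG)$. Suppose $t,t'\in Y_{j,m}$ lie in one piece and have witnesses $f,g$ in one class. Taylor's formula gives
$$\frac{|t-t'|}{2m}\le|f^{(j)}(t')|=|f^{(j)}(t')-g^{(j)}(t')|=O(b^{-n}).$$
So for every $n$, the set $Y_{j,m}$ is covered by $O(a^n)$ sets of diameter $O(b^{-n})$. Countable stability of Hausdorff dimension finishes the proof. ∎

**Proof of B(2).** By countable stability we may assume that $I$ is compact. Let $\mathcal F$ consist of the differences $\lambda_\xi-\lambda_\eta$, restricted to the line, for the finitely many pairs of levels relevant on $I$. None vanishes identically, by Lemma 6.

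Classify the pairs $(\xi,\eta)$ by their truncations to levels $\ge -nk$. By Lemma 5(c,d), Lemma 7 applies with $a=\rho^2$ and $b=\rho^{\kappa_1}$, for any $0<\kappa_1<\min_I\kappa$. Hence
$$\dim_H(Z\cap I)\le\frac{2}{\min_I\kappa}=\sup_Id .$$
A resonant parameter is a zero of $\lambda_\gamma-\lambda_{\gamma'}$ for finite paths of different lengths. There are countably many such functions, and each has isolated zeros on $I$. ∎

**Proof of B(3)–(5).** The region $d<1$ is the region $s<2-\delta$. By B(2), each horizontal section of $Z$ in this region is a countable union of sets of dimension less than $1$. By Fubini's theorem, the relatively closed set $Z\cap\{d\le1\}$ has zero area. Hence it is nowhere dense. This is B(3).

B(4) follows from B(2) and Lemma 6(a), since $d=\delta$ and $\kappa=2/\delta$ on the diagonal.

For B(5), let $\gamma,\gamma'$ be branching paths of different lengths. Then $\lambda_\gamma-\lambda_{\gamma'}$ is entire in $s$, so it suffices to show that it is not identically zero. For $\delta\notin\mathcal D$ this is Lemma 6. Under (H2), formula (5) writes $\lambda_\gamma$ as a positive combination of exactly $|\gamma|+1$ distinct exponentials in $s$. Linear independence of exponentials then gives $\lambda_\gamma\not\equiv\lambda_{\gamma'}$. ∎

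## 4. Proof of Theorem C

We build a graph with spectral radius of order $N$ and two clusters, each with order $N$ vertices. The clusters have relative spacings $1/N$ and $1/N^2$. The differences of their contributions to (4) will then fill an interval with mesh of order $1/N^2$.

### 4.1 The graphs

Fix $z_0=(\delta_0,s_0)\in\Omega$. Write $\alpha=3-s$, and let $\alpha_0,\kappa_0>0$ be the values of $\alpha,\kappa$ at $z_0$. Put $T_-=2^{-2\alpha_0-1}$. Choose $b\in(0,1)$ such that
$$2b\le T\alpha u^{-\alpha-1}\le\frac1{2b}\qquad\text{for }u\in[1,2],\ \alpha\in[\alpha_0/2,2\alpha_0],\ T\in[T_-,2].\tag{6}$$
Let $B=\lceil b^{-2}\rceil$. For a large integer $N$ set
$$Q=4BN,\qquad m=\lfloor\tfrac32Q^{\kappa_0/\alpha_0}\rfloor,\qquad Y_1=N^2,\qquad Y_2=mN^2,$$
$$U_1=\{1+j/N:0\le j\le N\},\qquad U_2=\{1+j/N^2:0\le j\le BN\}.$$
The vertex set is $\{1,\dots,3mN^2\}$. For large $N$ it contains the two disjoint *clusters* $Y_1U_1$ and $Y_2U_2$. Define
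$$A(v,v')=\mathbf 1_{\{v'=v+1\}}+\mathbf 1_{\{v,v'\text{ in the same cluster}\}}+n_v\mathbf 1_{\{v'=1\}},$$
where the integer $n_v$ is determined by $\sum_{v'}A(v,v')\,v'=Qv$.

The first two terms contribute at most $(2BN+4)v$ to this sum, so $n_v\ge2$. Thus $A$ is primitive, its row sums are at least $2$, its spectral radius is $Q$, and $x_v$ is proportional to $v$.

Pull back the path category of $A$ along the sum map $\mathbb N^k\to\mathbb N$ [14, §1]. This gives a $k$-graph with $A_1=\dots=A_k=A$. It satisfies (H1) and (H2), and has $h=1$ and $R_n=Q^n$. Put
$$\tau=Q^\kappa,\qquad T=\tau m^{-\alpha}.$$
Then $\theta=\tau^k$, and $T(z_0)\to T_0:=(3/2)^{-\alpha_0}$ as $N\to\infty$.

Let $v=Y_iu$ lie in cluster $i$. Summing over $v'$ in that cluster, we get
$$1-q_v=\frac{(v+1)^2+\sum v'^2+n_v}{Q^2v^2}=\frac1{Q^2}+\frac{Q+1}{Q^2Y_i\,u}+\frac{\sum(v'^2-v')}{Q^2Y_i^2\,u^2}.$$
All three coefficients are $O(1/N)$. So $q_v=q^{(i)}(u)$ for a smooth function $q^{(i)}$ that tends to $1$ in $C^1[1,2]$ as $N\to\infty$. Define
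$$g_i(u,\bar u)=\frac{u^{-\alpha}}{q^{(i)}(u)}\Bigl(1-\frac{\bar u}{Qu}\Bigr),\qquad u\in[1,2],\ \bar u\in[0,2].$$
Then $g_i(\cdot,\bar u)\to u^{-\alpha}$ in $C^1[1,2]$, uniformly in $\bar u$ and in $\alpha\in[\alpha_0/2,2\alpha_0]$. So for large $N$, whenever $\alpha$ and $T$ lie in the ranges of (6),
$$b\le-\partial_ug_1\le1/b,\qquad b\le-T\,\partial_ug_2\le1/b.\tag{7}$$

A *letter* is a pair $(u,u')\in U_1\times U_2$. For an infinite word $\omega=((u_n,u_n'))_{n\ge0}$, put $u_{-1}=u'_{-1}=0$ and define
$$D_n=g_1(u_n,u_{n-1})-Tg_2(u'_n,u'_{n-1}),\qquad F_\omega(z)=\sum_{n\ge0}\tau^{-n}D_n .$$
We call the $D_n$ *digits*.

Let $\xi\in H_0$ be the history that visits $Y_1u_n$ at level $-n$. Let $\eta\in H_1$ be the history that visits $Y_2u'_n$ at level $1-n$. An edge from $Y_iu$ to $Y_i\bar u$ has $p=\bar u/(Qu)$. So (4) gives
$$\lambda_\xi-\lambda_\eta=2x_{Y_1}^{-\alpha}F_\omega .$$
By Lemmas 5 and 6, $F_\omega$ is real-analytic on $\Omega$ and does not vanish identically on any non-empty open set.

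**Lemma 8.** (a) No zero of $F_\omega$ is LP.

(b) If $F_\omega$ has opposite signs at the ends of a segment in $\Omega$, then that segment contains a sequence of resonant parameters converging to a zero of $F_\omega$.

*Proof.* Let $n=jk+k-1$. Since all the $A_i$ are equal, the last $n$ edges of $\xi$ can be moved to form a path $\gamma_j$ starting at level $0$. Likewise the last $n+1$ edges of $\eta$ form a path $\gamma'_j$. Then $E_{\gamma_j}\subset W_j$ and $E_{\gamma'_j}\subset W_{j+1}$. By (4), as $j\to\infty$,
$$\theta^{-j}\lambda_{\gamma_j}\to\tau^{k-1}\lambda_\xi,\qquad\theta^{-j}\lambda_{\gamma'_j}\to\tau^{k-1}\lambda_\eta,$$
locally uniformly on $\Omega$.

At an LP parameter, $\varphi$ equals $1$ on the first sequence and $0$ on the second. So the two limits differ, which proves (a).

In (b), for large $j$ the function $\lambda_{\gamma_j}-\lambda_{\gamma'_j}$ changes sign on the segment. It therefore has a zero $z_j$, which is resonant. Every accumulation point of $(z_j)$ is a zero of $F_\omega$. ∎

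### 4.2 Proof of C(1)

Here $\kappa_0<2$. Put $a=\frac14\min(1-T_0,\ T_0-2^{-\alpha_0})>0$. Work first at $z_0$, with $N$ large, and fix any preceding letter (or the initial pair $(0,0)$).

Consider the digits with $u'=1$ and $u\in U_1$. They extend from below $-3a$ to above $3a$, and by (7) their gaps are at most $1/(bN)$. Now raise $u'$ through $U_2$. By (7), this raises the digit in steps of at most $1/(bN^2)$, and by at least $bB/N\ge1/(bN)$ in total. So every point of $[-2a,2a]$ is within $1/(bN^2)$ of a digit.

Since $\kappa_0<2$, we can fix $N$ so large that $1/(bN^2)<a/(4\tau(z_0))$. There are finitely many digits, and each is continuous in $z$. So on some open neighbourhood $U\subset\Omega$ of $z_0$:

> (∗) Whatever the preceding letter, each point of $[-2a,2a]$ is within $a/(4\tau)$ of an available digit.

Fix $z\in U$. Put $r_{-1}=0$ and $r_n=\tau(r_{n-1}+D_n)$, so that
$$\sum_{i\le n}\tau^{-i}D_i=\tau^{-n-1}r_n .$$
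Suppose $|r_{n-1}|\le a$ and $|r^*|\le a/2$. Applying (∗) to the point $r^*/\tau-r_{n-1}$, we can choose the $n$-th letter so that $|r_n-r^*|\le a/4$.

Taking $r^*=0$ at every step produces a word $\omega$ with $F_\omega(z)=0$. By Lemma 8(a), $z$ is not LP.

It remains to find resonant parameters near $z$. Choose $z'$ arbitrarily close to $z$ with $F_\omega(z')\ne0$. Say $F_\omega(z')<0$; the other case is symmetric. Form a word $\tilde\omega$ as follows:

* keep the letters of $\omega$ before position $n$;
* at position $n$ use $r^*=a/2$, so that $r_n\ge a/4$;
* afterwards choose digits that are positive at $z$, which (∗) allows.

Then $F_{\tilde\omega}(z)>0$. If $n$ is large, then also $F_{\tilde\omega}(z')<0$. By Lemma 8(b), there is a resonant parameter between $z$ and $z'$. ∎

### 4.3 Proof of C(2)

Take $z_0=(\delta_0,\delta_0)$ and restrict all functions to the diagonal. There $\log T=(2/\delta)\log Q-(3-\delta)\log m$. So, locally uniformly in $\delta$,
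$$\frac1{\log Q}\frac{d\log T}{d\delta}\longrightarrow-\frac2{\delta^2}+\frac2{\delta_0(3-\delta_0)}\qquad(N\to\infty).$$
The limit is negative near $\delta_0$. Since $T(\delta_0)\to T_0\in(T_-,2)$, there is an interval $I_N\ni\delta_0$, of length $O(1/\log N)$, on which $T$ decreases from $2$ to $T_-$. Thus (7) holds on $I_N$. Also $\tau/N^2\to\infty$ uniformly on $I_N$, because $2/\delta_0>2$.

Uniformly in $\omega$ and on $I_N$, we have $F_\omega=u_0^{-\alpha}-T+o(1)$, with $2T_-\le u_0^{-\alpha}\le1$. So for large $N$, every $F_\omega$ has opposite signs at the ends of $I_N$. By Lemma 8, we can choose a zero $\delta_\omega\in I_N$ of $F_\omega$ which is a limit of resonant parameters and is not LP.

Now use only the letters with $u'\le1+b^2/(2N)$. They form an alphabet $\mathcal A$ with $|\mathcal A|\ge b^2N^2/2$. Given the preceding letter, two distinct letters of $\mathcal A$ give digits at least $b/N^2$ apart. Indeed, by (7):

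* if their first coordinates agree, the digits differ by at least $b/N^2$;
* otherwise, they differ by at least $b/N-b/(2N)\ge b/N^2$.

All digits have modulus at most $3$. Let $\tau_+=\max_{I_N}\tau$. If $\omega,\omega'\in\mathcal A^{\mathbb N}$ first differ at position $n$, then for large $N$, throughout $I_N$,
$$|F_\omega-F_{\omega'}|\ge\tau^{-n}\Bigl(\frac b{N^2}-\frac6{\tau-1}\Bigr)\ge\frac b{2N^2}\,\tau_+^{-n}.$$
By Lemma 5(c), the $F_\omega$ have a common Lipschitz constant $G_N$ on $I_N$. Evaluating at $\delta_{\omega'}$ gives
$$G_N|\delta_\omega-\delta_{\omega'}|\ge|F_\omega(\delta_{\omega'})|\ge\frac b{2N^2}\,\tau_+^{-n}.$$

Give $\mathcal A^{\mathbb N}$ the metric $\tau_+^{-n}$, where $n$ is the first position of disagreement. Its Hausdorff dimension is $\log|\mathcal A|/\log\tau_+$. The last inequality shows that $\delta_\omega\mapsto\omega$ is a well-defined Lipschitz map from $S=\{\delta_\omega:\omega\in\mathcal A^{\mathbb N}\}$ onto this space. Hence
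$$\dim_HS\ge\frac{\log(b^2N^2/2)}{\log\tau_+}=\frac{2\log N+O(1)}{(2/\delta_0+o(1))\log N}\longrightarrow\delta_0 .$$
Since $S\subset I_N$ and $I_N$ shrinks to $\delta_0$, any sufficiently large $N$ works. ∎
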